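\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{Z}_{\ge 0}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tw}{\textup{\textsf{tw}}}
\newcommand{\sTop}{s_{\mathrm{top}}}
\newcommand{\rTop}{r_{\mathrm{top}}}
\newcommand{\tTop}{t_{\mathrm{top}}}
\DeclareMathOperator{\trunc}{trunc}
\DeclareMathOperator{\vol}{vol}

\title{Counting Generalized Dominating Sets in\\ Bounded-Treewidth Graphs\\[1ex]
\large A Short Proof via Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\sigma,\rho)$-set of a graph is a vertex set $S$ such that the number of
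neighbors in $S$ belongs to $\sigma$ for vertices inside $S$ and to $\rho$ for
vertices outside $S$. For all finite or cofinite $\sigma$ and $\rho$, Focke,
Marx, Mc~Inerney, Neuen, Sankar, Schepper, and Wellnitz showed how to count the
$(\sigma,\rho)$-sets of a given size in time $c_{\sigma,\rho}^{\tw}\cdot n^{O(1)}$
on a tree decomposition of width $\tw$. Their explicit base $c_{\sigma,\rho}$ is
optimal under \#SETH for all non-trivial pairs.

We give a short, self-contained proof of this upper bound. The hard step of the
original algorithm is the join operation, which compresses states, adds
checksums, and applies Fourier transforms over suitable prime fields. We replace
all of this by two rounds of polynomial interpolation at small integers. A single
algorithm then covers every pair $(\sigma,\rho)$, including the unstructured pairs
that previously required a separate theorem of van Rooij.
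\end{abstract}

\section{Introduction}\label{sec:intro}

Dynamic programming solves many hard graph problems in time
$c^{\tw}\cdot n^{O(1)}$ when an $n$-vertex graph comes with a tree decomposition
of width $\tw$. Reaching the best base $c$ usually takes two things: small tables,
and a way to merge two tables in time nearly linear in their size. For
\textsc{Dominating Set}, fast subset convolution~\cite{BHKK07} led to the base
$3$~\cite{RBR09}, which cannot be lowered under the Strong Exponential-Time
Hypothesis~\cite{LMS18}.

Telle~\cite{Telle94} placed such problems in a common framework. Given
$\sigma,\rho\subseteq\NN$, call a vertex set $S$ of a graph a
\emph{$(\sigma,\rho)$-set} if $|N(v)\cap S|$ lies in $\sigma$ whenever $v\in S$
and in $\rho$ whenever $v\notin S$. Examples are
\begin{itemize}
\item independent sets, with $\sigma=\{0\}$ and $\rho=\NN$,
\item dominating sets, with $\sigma=\NN$ and $\rho=\NN\setminus\{0\}$, and
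\item perfect codes, with $\sigma=\{0\}$ and $\rho=\{1\}$.
\end{itemize}
Throughout, $\sigma$ and $\rho$ are fixed, non-empty, and finite or cofinite. (If
one of them is empty, there is only one candidate set to check.) Put
$\sTop=\max\sigma$ for finite $\sigma$ and $\sTop=\max(\ZZ\setminus\sigma)+1$ for
cofinite $\sigma$. Define $\rTop$ from $\rho$ in the same way, and put
$\tTop=\max\{\sTop,\rTop\}$.

Van Rooij~\cite{Rooij20}, refining~\cite{RBR09}, counts $(\sigma,\rho)$-sets with
base $\sTop+\rTop+2$, the natural number of states of a vertex. Focke et
al.~\cite{FockeI} discovered that congruences can make this base smaller. The pair
$(\sigma,\rho)$ is \emph{$m$-structured} if each of the two sets is contained in
a residue class modulo $m$. Every pair is $1$-structured, and $m\ge2$ forces both
sets to be finite.

\begin{definition}[\cite{FockeI}]\label{def:base}
Let $M$ be the set of all $m\ge2$ for which $(\sigma,\rho)$ is $m$-structured. Put
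\[
c_{\sigma,\rho}=
\begin{cases}
\sTop+\rTop+2 & \text{if } M=\varnothing,\\
\tTop+2 & \text{if } M=\{2\} \text{ and } \sTop=\rTop \text{ is even},\\
\tTop+1 & \text{otherwise.}
\end{cases}
\]
\end{definition}

\begin{theorem}[{\cite[Theorem~1.3]{FockeI}}]\label{thm:main}
There is an algorithm that takes an $n$-vertex graph $G$, a tree decomposition of
$G$ of width $\tw$, and an integer $k$, and returns the number of
$(\sigma,\rho)$-sets of size $k$ in $G$ in time
$c_{\sigma,\rho}^{\tw}\cdot n^{O(1)}$.
\end{theorem}

For perfect codes, for instance, the base drops from $3$ to $2$. Under the counting
version of the Strong Exponential-Time Hypothesis (\#SETH), no smaller base than
$c_{\sigma,\rho}$ is possible unless $\rho=\{0\}$ or
$\sigma=\rho=\NN$~\cite{FockeII}.

We give a simpler proof of Theorem~\ref{thm:main}. The proof in~\cite{FockeI} cites
van Rooij's theorem when $M=\varnothing$. Otherwise it shows that the tables are
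sparse, and then turns to the harder task of merging them. For this, it compresses
each state relative to an origin vector, appends two binary checksums with digits
modulo $3$, and proves that the encoding is compatible with addition and can be
decoded. The convolution then uses a multidimensional Fourier transform, bounds on
primes in arithmetic progressions, and the Chinese Remainder Theorem. Greilhuber,
Schepper, and Wellnitz~\cite{GSW25} give a simpler version of this compression
method for a different problem, in which $\sigma$ and $\rho$ are entire residue
classes and counters therefore cannot overflow.

Our join (Lemma~\ref{lem:product}) needs no encoding of states. It evaluates two
polynomials on a small integer grid, multiplies the values, and interpolates twice.
Its only tool is the invertibility of Vandermonde matrices. Since it also works for
$m=1$, we obtain van Rooij's base along the way. The only result we use without
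proof is the standard conversion to nice tree decompositions.

Several ingredients are due to others. The reason for sparsity is that
of~\cite{FockeI}: Lemma~\ref{lem:congruence} is their Lemma~4.3, and the set $A$ in
Lemma~\ref{lem:splitting} is their $\sigma$-defining set. We reprove both in a few
lines. The two degrees by which we sort monomials play the role of their two
checksums. Detecting overflow by degree goes back to~\cite{BHKK07,CP10}, and
inclusion--exclusion for cofinite sets is used in~\cite{RBR09,Rooij20}.
Lemma~\ref{lem:grid} is standard. It combines Yates's algorithm~\cite{Yates37} with
the degree reduction behind the Combinatorial Nullstellensatz~\cite{Alon99}, and is
closely related to the multiplication of truncated power series
in~\cite{Schost05,BCHS11}; see~\cite{BCLP25} for an algebraic view of joins in
general. Our contribution is the observation that two applications of this lemma,
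in the right order, perform the sparse join directly.

\subsection{Organization of the Paper}

Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:prelims} defines
the tables. Section~\ref{sec:algorithm} bounds their size, gives the join, and
proves Theorem~\ref{thm:main}.

\section{Technical Overview}\label{sec:overview}

Suppose for now that $\sigma$ and $\rho$ are finite. For a bag $X$ and a selection
$x\in\{0,1\}^X$, we record the partial solutions of a given size in a polynomial.
The exponent of the variable $z_v$ counts the selected neighbors of $v$ below the
bag, and monomials in which some count is already too large are dropped. A join
node has to compute truncated products of such polynomials.

If $(\sigma,\rho)$ is $m$-structured, then double counting yields a partition
$X=A\cup B$ with two properties. The selection on $A$ determines all of $x$. Given
$x$, the exponents on $B$ determine the exponents on $A$ modulo $m$. A vertex of
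$B$ therefore contributes at most $\tTop+1$ states, and a vertex of $A$ at most
$\lceil(\sTop+1)/m\rceil+\lceil(\rTop+1)/m\rceil$. These two numbers account for
all three cases of Definition~\ref{def:base}.

The difficulty is to multiply within this bound. A full product may have
exponentially more terms than its truncation. Cyclic convolution avoids these terms
by wrapping exponents around, but wrapping an exponent on $B$ can break the
congruences on $A$.

We use instead that the truncation of a \emph{homogeneous} polynomial is determined
by its values on a grid with one point per retained monomial, however large the
degree is. We apply this first to the variables of $B$, while the variables of $A$
are set to numbers. This removes all overflow on $B$ exactly. Each remaining
coefficient is a known monomial times a polynomial in the powers $z_a^m$, $a\in A$.
A second application recovers its truncation, and needs only about a $1/m$ fraction
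of the usual number of points in each variable.

\section{Preliminaries}\label{sec:prelims}

\subsection{Basics}

We write $\equiv_m$ for congruence modulo $m$, and $[\mathcal P]$ for the truth
value ($0$ or $1$) of a statement $\mathcal P$. The notation $O^*$ hides factors
polynomial in $n$. For a vector $w$, we write $|w|$ for the sum of its entries and
$w_A$ for its restriction to the index set $A$. Inequalities between vectors are
meant in every coordinate.

Polynomials have integer coefficients and are stored as lists of their non-zero
terms. We abbreviate $\prod_v z_v^{w_v}$ by $z^w$. The \emph{truncation}
$\trunc_d h$ consists of the terms of $h$ whose exponent vector satisfies $w<d$.

In polynomial time, the given tree decomposition can be made \emph{nice} without
increasing its width, and with $n^{O(1)}$ nodes~\cite[Lemma~7.4]{Book15}. That is,
it is rooted, the root and the leaves have empty bags, and each inner node either
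\emph{introduces} one vertex to the bag of its only child, \emph{forgets} one
vertex from that bag, or \emph{joins} two children whose bags equal its own. Let
$X_t$ be the bag of node $t$, and let $D_t$ be the set of vertices that occur in
bags below $t$ but not in $X_t$. All neighbors of $D_t$ lie in $D_t\cup X_t$. At a
join node with children $t_1,t_2$, the set $D_t$ is the disjoint union of $D_{t_1}$
and $D_{t_2}$, and no edge connects these two sets.

\subsection{Generalized Dominating Sets}

We treat a cofinite set $\tau$ through the identity
$[e\in\tau]=1-[e\notin\tau]$, using one label for each of the two summands. A label
$\ell$ has a \emph{weight function} $\varphi_\ell\colon\NN\to\{-1,0,1\}$ and a
\emph{capacity} $d(\ell)\ge1$, with $\varphi_\ell(e)=0$ for $e\ge d(\ell)$. The
labels for $\sigma$ are as follows.
\begin{itemize}
\item If $\sigma$ is finite, there is one label $1$, with
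  $\varphi_1(e)=[e\in\sigma]$ and $d(1)=\sTop+1$.
\item If $\sigma$ is cofinite, there is a \emph{free} label $1^*$, with
  $\varphi_{1^*}(e)=[e=0]$ and $d(1^*)=1$. Unless $\sigma=\NN$, there is also a
  label $1$, with $\varphi_1(e)=-[e\notin\sigma]$ and $d(1)=\sTop$.
\end{itemize}
Define the labels $0$ and $0^*$ from $\rho$ in the same way, and let $\Sigma$ be
the set of all labels. The capacities add up to $\sTop+\rTop+2$. If both sets are
finite, then $\Sigma=\{0,1\}$.

A labeling $\lambda$ \emph{selects} the vertices with label $1$ or $1^*$. We let
$\deg_\lambda(v,U)$ be the number of selected neighbors of $v$ in $U$, except that
$\deg_\lambda(v,U)=0$ if $v$ has a free label. For $x\in\Sigma^X$, we write $d(x)$
for the vector $(d(x_v))_{v\in X}$.

\begin{definition}[tables]\label{def:tables}
For a node $t$, an integer $0\le j\le n$, and $x\in\Sigma^{X_t}$, let
\[
F_{t,j}^x=\trunc_{d(x)}\ \sum_{\lambda}\
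\prod_{v\in D_t}\varphi_{\lambda(v)}\bigl(\deg_\lambda(v,D_t\cup X_t)\bigr)
\prod_{v\in X_t}z_v^{\deg_\lambda(v,D_t)},
\]
where $\lambda$ ranges over the labelings of $D_t\cup X_t$ that extend $x$ and
select exactly $j$ vertices of $D_t$. The \emph{table} $F_{t,j}$ lists the non-zero
polynomials $F_{t,j}^x$, and its \emph{support} is the set of the corresponding $x$.
\end{definition}

All coefficients have absolute value at most $4^n$, as there are at most $4^n$
labelings.

\begin{fact}\label{fact:root}
If $t$ is the root, then the single entry of $F_{t,k}$ is the number of
$(\sigma,\rho)$-sets of size $k$.
\end{fact}

\begin{proof}
Here $X_t=\varnothing$ and $D_t=V(G)$. The sum over the labelings that select a
fixed set $S$ factors over the vertices. With $e=|N(v)\cap S|$, the factor of a
vertex $v\in S$ is $[e\in\sigma]$ if $\sigma$ is finite and
$1-[e\notin\sigma]=[e\in\sigma]$ if it is cofinite. Likewise, the factor of
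$v\notin S$ is $[e\in\rho]$.
\end{proof}

\section{One Algorithm for Structured and Unstructured Pairs}\label{sec:algorithm}

Fix any $m\ge1$ for which $(\sigma,\rho)$ is $m$-structured, and put
\begin{equation}\label{eq:c}
c=\max\Bigl\{\,\max_{\ell\in\Sigma}d(\ell),\
\sum_{\ell\in\Sigma}\lceil d(\ell)/m\rceil\Bigr\}.
\end{equation}
We prove the following statement, from which Theorem~\ref{thm:main} follows by a
short calculation.

\begin{theorem}\label{thm:tables}
All tables $F_{t,j}$ can be computed in time $O^*(c^{\tw})$.
\end{theorem}

\subsection{Structure of the Tables}

\begin{lemma}\label{lem:congruence}
Let $m\ge2$, so that $\Sigma=\{0,1\}$. If $z^w$ occurs in $F_{t,j}^x$ and $z^{w'}$
occurs in $F_{t,j}^{x'}$, then $x\cdot w'\equiv_m x'\cdot w$.
\end{lemma}

\begin{proof}
Write $X=X_t$ and $D=D_t$, and let $\alpha$ and $\beta$ be the residues of $\sigma$
and $\rho$. The two monomials come from labelings of non-zero weight; let $S$ and
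$S'$ be the sets they select. For $v\in D$, the number $|N(v)\cap S'|$ is congruent
to $\alpha$ if $v\in S'$ and to $\beta$ otherwise. Let $e(U,U')$ be the number of
adjacent pairs in $U\times U'$, and put $i=|S\cap S'\cap D|$. Then
\begin{align*}
e(S,S')-e(S\cap X,S'\cap X)
&=e(S\cap X,S'\cap D)+e(S\cap D,S')\\
&\equiv_m x\cdot w'+\alpha i+\beta(j-i).
\end{align*}
Exchanging $S$ and $S'$ replaces $x\cdot w'$ by $x'\cdot w$ and changes neither the
left-hand side nor $i$.
\end{proof}

\begin{definition}[splitting]
A \emph{splitting} of a set $X$ is a partition $X=A\cup B$, with possibly empty
parts, together with a matrix $C\in\{-1,0,1\}^{A\times B}$. A polynomial in
$(z_v)_{v\in X}$ \emph{respects} the splitting if the vector
$(w_A+Cw_B)\bmod m$ is the same for all its monomials $z^w$. For a vector $d$ of
positive integers, put
\[
\vol(d)=\prod_{a\in A}\lceil d_a/m\rceil\prod_{b\in B}d_b .
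\]
\end{definition}

If $h$ respects the splitting, then $w_B$ determines $w_A$ modulo $m$ in its
monomials. Hence $\trunc_d h$ has at most $\vol(d)$ terms.

\begin{lemma}\label{lem:splitting}
Given a bag $X$ and a non-empty set $Y\subseteq\Sigma^X$, we can compute in time
$O^*(|Y|)$ a splitting of $X$ such that
\begin{enumerate}
\item[(i)] $\sum_{x\in Y}\vol(d(x))\le c^{|X|}$, and
\item[(ii)] if $X_t=X$ and the support of $F_{t,j}$ contains $Y$, then
  $F_{t,j}^x$ respects the splitting for all $x\in Y$.
\end{enumerate}
In particular, every table $F_{t,j}$ has at most $c^{|X_t|}$ terms in total.
\end{lemma}

\begin{proof}
For $m=1$, take $A=X$; then (ii) is trivial. For $m\ge2$, take an
inclusion-minimal $A\subseteq X$ such that $x\mapsto x_A$ is injective on $Y$. By
minimality, for each $a\in A$ there are $y,y'\in Y$ that agree on
$A\setminus\{a\}$ and have $y_a-y'_a=1$. Let row $a$ of $C$ be $(y-y')_B$, so that
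\[
(w_A+Cw_B)_a=y\cdot w-y'\cdot w\qquad\text{for all } w.
\]
We find $A$ by deleting vertices greedily. Each injectivity test, and each search
for $y,y'$, is done by sorting $Y$.

For (ii), fix a monomial $z^{w'}$ of $F_{t,j}^{y}$, which exists because $y$ is in
the support. Lemma~\ref{lem:congruence} gives $y\cdot w\equiv_m x\cdot w'$ for every
monomial $z^w$ of $F_{t,j}^x$. So $y\cdot w\bmod m$ is the same for all these $w$.
This also holds for $y'$, and (ii) follows.

For every $m$, the map $x\mapsto x_A$ is injective on $Y$. Therefore
\[
\sum_{x\in Y}\vol(d(x))\le
\Bigl(\sum_{\ell}\lceil d(\ell)/m\rceil\Bigr)^{|A|}
\Bigl(\max_\ell d(\ell)\Bigr)^{|B|}\le c^{|X|}.
\]
For the last assertion, let $Y$ be the support of the table.
\end{proof}

\subsection{Exploiting Structure: Joins by Interpolation}

In this subsection there are at most $n$ variables, and input integers have
$n^{O(1)}$ bits. The truncation bounds and the coordinates of grid points are
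bounded by a constant.

\begin{lemma}\label{lem:grid}
Let $P=\prod_{i}P_i$, where $P_i$ is a set of $q_i\ge1$ integers, and let $h$ be a
polynomial in the variables $z_i$. Each of the following takes time $O^*(|P|)$.
\begin{enumerate}
\item[(a)] If $h=\trunc_q h$, compute the values of $h$ on $P$ from its
  coefficients.
\item[(b)] If $h$ is homogeneous of a known degree $e$, compute $\trunc_q h$ from
  the values of $h$ on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
On polynomials of degree less than $q_i$ in each $z_i$, the map from coefficients
to values on $P$ is a Kronecker product of invertible Vandermonde matrices. This
map and its inverse can be applied one variable at a time, with $O(|P|)$ arithmetic
operations per variable. Each variable adds $O(1)$ bits to the numerators and to a
common denominator. This proves (a).

For (b), the inverse map gives the unique polynomial $\tilde h$ of degree less than
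$q_i$ in each $z_i$ that agrees with $h$ on $P$. We can also obtain $\tilde h$ from
$h$ by replacing every power of $z_i$ with its remainder modulo
$\prod_{p\in P_i}(z_i-p)$. This leaves the monomials $z^w$ with $w<q$ unchanged, and
turns every other monomial of $h$ into a polynomial of degree less than $e$. So
$\trunc_q h$ is the part of $\tilde h$ of degree $e$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $f=\trunc_d f$ and $g=\trunc_d g$ both respect a given splitting $(A,B,C)$.
Then $\trunc_d(fg)$ can be computed in time $O^*(\vol(d))$.
\end{lemma}

\begin{proof}
Group the terms of $f$ by the pair of degrees $(|w_A|,|w_B|)$, and do the same for
$g$. This gives $O(n^2)$ parts each, all respecting the splitting. By bilinearity,
we may assume that $f$ and $g$ each consist of one non-zero part. Then $h=fg$
respects the splitting, and all its monomials have the same known degrees
$|w_A|=e_A$ and $|w_B|=e_B$.

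Let $\gamma_f$ be the common value of $(w_A+Cw_B)\bmod m$ on $f$, which we read off
any monomial. Define $\gamma_g$ likewise, and put $\gamma_h=\gamma_f+\gamma_g$.
With $\kappa_h(u)=(\gamma_h-Cu)\bmod m\in\{0,\dots,m-1\}^A$, there are unique
polynomials $h_u$ such that
\begin{equation}\label{eq:form}
h=\sum_{u\in\NN^B}z_B^{u}\;z_A^{\kappa_h(u)}\;h_u(z_A^m),
\qquad\text{where } z_A^m=(z_a^m)_{a\in A}.
\end{equation}
We write $f$ and $g$ in the same way. Put $q_a=\lceil d_a/m\rceil$ for $a\in A$, and
consider the grids
\[
P_A=\prod_{a\in A}\{1,\dots,q_a\},\qquad
P_A^m=\prod_{a\in A}\{1^m,\dots,q_a^m\},\qquad
P_B=\prod_{b\in B}\{1,\dots,d_b\}.
\]
Note that $w_a<d_a$ implies $\lfloor w_a/m\rfloor<q_a$.

\begin{enumerate}
\item \emph{Evaluate.} In $f$, only vectors $u<d_B$ occur, and $f_u=\trunc_q f_u$.
  For each such $u$, evaluate $f_u$ on $P_A^m$ by Lemma~\ref{lem:grid}(a). For
  every $p\in P_A$, we now know the coefficients $p^{\kappa_f(u)}f_u(p^m)$ of the
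  polynomial $f(p,z_B)$, and we evaluate it on $P_B$ by Lemma~\ref{lem:grid}(a). Do
  the same for $g$ and multiply. This gives the values of $h$ on $P_A\times P_B$.

\item \emph{Interpolate on $B$.} For each $p\in P_A$, the polynomial $h(p,z_B)$ is
  homogeneous of degree $e_B$. By~\eqref{eq:form}, Lemma~\ref{lem:grid}(b) returns
  the numbers $p^{\kappa_h(u)}h_u(p^m)$ for all $u<d_B$. Divide them by
  $p^{\kappa_h(u)}\ne0$.

\item \emph{Interpolate on $A$.} For each $u<d_B$, we now know $h_u$ on $P_A^m$. It
  is homogeneous of degree $(e_A-|\kappa_h(u)|)/m$, and it is zero if this number is
  not in $\NN$. So Lemma~\ref{lem:grid}(b) returns $\trunc_q h_u$.
\end{enumerate}

Every monomial $z^w$ of $h$ with $w<d$ has $w_B<d_B$ and
$\lfloor w_a/m\rfloor<q_a$ for all $a\in A$. Its coefficient was therefore found in
Step~3, and we output these terms. Each round of calls to Lemma~\ref{lem:grid}
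consists of $|P_B|$ calls on a grid of size $|P_A|$, or the other way around, and
all numbers have $n^{O(1)}$ bits. As $|P_A|\,|P_B|=\vol(d)$, the time bound follows.
\end{proof}

\subsection{The Algorithm for Generalized Dominating Sets}

\begin{proof}[Proof of Theorem~\ref{thm:tables}]
We process the nodes from the leaves to the root, collecting like terms by sorting.
At a leaf, the single entry of $F_{t,j}$ is $[j=0]$. For an inner node $t$, there
are three cases.

\begin{description}
\item[Introduce:] Let $t'$ be the child. We have $D_t=D_{t'}$, and the new vertex
  has no neighbor in this set. Hence $F_{t,j}^x=F_{t',j}^{x'}$, where $x'$ is the
  restriction of $x$ to $X_{t'}$.

\item[Forget:] Let $t'$ be the child and $v$ the forgotten vertex, so that
  $D_t=D_{t'}\cup\{v\}$. For each term $a z^w$ of each $F_{t',j}^x$, add
  \[
  a\cdot\varphi_{x_v}\bigl(w_v+\deg_x(v,X_t)\bigr)
  \prod_{u\in X_t}z_u^{\,w_u+\deg_x(u,\{v\})}
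  \]
  to $F_{t,j'}^{x'}$, where $x'$ is the restriction of $x$ to $X_t$ and
  $j'=j+[x\text{ selects }v]$. Then truncate. For the untruncated sums, this rule
  is immediate from Definition~\ref{def:tables}. Terms that were dropped at $t'$ do
  not matter: if $w_v\ge d(x_v)$, the weight vanishes, and if $w_u\ge d(x_u)$ for
  some $u\in X_t$, the term is dropped again.

\item[Join:] Let $t_1,t_2$ be the children. A labeling of $D_t\cup X_t$ that
  extends $x$ is a pair of such labelings for $t_1$ and $t_2$. Weights multiply and
  exponents add, so
  \[
  F_{t,j}^x=\sum_{j_1+j_2=j}\trunc_{d(x)}\bigl(F_{t_1,j_1}^x\,F_{t_2,j_2}^x\bigr).
  \]
  For each pair $(j_1,j_2)$, let $Y$ be the intersection of the supports of
  $F_{t_1,j_1}$ and $F_{t_2,j_2}$. Only $x\in Y$ contribute. If $Y$ is non-empty,
  Lemma~\ref{lem:splitting} provides a splitting that both factors respect for all
  $x\in Y$. By Lemma~\ref{lem:product}, all these products together take time
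  $O^*\bigl(\sum_{x\in Y}\vol(d(x))\bigr)\le O^*(c^{|X_t|})$.
\end{description}

By Lemma~\ref{lem:splitting}, each table has at most $c^{\tw+1}$ terms. So each of
the $n^{O(1)}$ nodes takes time $O^*(c^{\tw})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\sigma=\rho=\{0\}$, the $(\sigma,\rho)$-sets are exactly the sets of isolated
vertices, and the answer is a binomial coefficient. For all other pairs, we choose
$m$ such that the constant $c$ from~\eqref{eq:c} is at most $c_{\sigma,\rho}$.
Theorem~\ref{thm:tables} and Fact~\ref{fact:root} then finish the proof.

Let $M$ be as in Definition~\ref{def:base}. If $M=\varnothing$, take $m=1$, which
gives $c=\sTop+\rTop+2$. Otherwise both sets are finite and $\tTop\ge1$. Take
$m\in M$, with $m\ge3$ if possible. Then
\[
c=\max\bigl\{\tTop+1,\ \lfloor\sTop/m\rfloor+\lfloor\rTop/m\rfloor+2\bigr\}
\qquad\text{and}\qquad
\lfloor\sTop/m\rfloor+\lfloor\rTop/m\rfloor\le\frac{2\tTop}{m}\le\tTop .
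\]
Thus $c\le\tTop+2$, and $c=\tTop+1$ unless both inequalities are tight. They are
both tight only if $m=2$ and $\sTop=\rTop$ is even. By the choice of $m$, we then
have $M=\{2\}$ and $c_{\sigma,\rho}=\tTop+2$.
\end{proof}

\section{Conclusion}

We have proved the counting theorem of Focke et al.\ for all finite or cofinite
pairs, with one deterministic algorithm and the single formula~\eqref{eq:c} for the
base. We did not revisit their separate results on the decision problem, such as
the algorithm based on representative sets.

The problem enters the join only through Lemma~\ref{lem:splitting};
Lemma~\ref{lem:product} is a statement about polynomials alone. It would be
interesting to find other problems whose tables satisfy enough linear congruences
for this lemma to lower the base of the running time.

\end{document}
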